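\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Rooted automorphisms and the congruence subgroup problem]{Rooted automorphisms and the congruence subgroup problem for Skipper's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08; Secondary 20E18}
\keywords{branch groups, rigid kernel, branch kernel, Hanoi towers group}

\begin{abstract}
Skipper extended the Hanoi towers group $G_3$ to a family of branch groups $G_n$ and proved that the rigid kernel vanishes exactly when $n\geq4$. We give a short, self-contained proof. For $n\geq 4$, a word of length eight in the generators is a non-trivial rooted automorphism. It follows that $G_n$ is cut out of a wreath product $G_n\wr P$ by one equation, from which the rigid and level stabilizers can be read. For $n=3$ we use an action on the integers. We also recover the other main results of her paper and determine the branch kernel for every $n\geq4$.
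\end{abstract}

\maketitle

\section*{Introduction}

A branch group has three natural families of finite quotients: those by level stabilizers, those by rigid level stabilizers, and all of them. The congruence subgroup problem, as formulated by Bartholdi, Siegenthaler and Zalesskii \cite{BSZ12}, is to compare the three. The rigid kernel measures the difference between the first two families, and the branch kernel the difference between the last two.

The first group found to have a non-trivial rigid kernel was the Hanoi towers group $G_3$ of \cite{GS06}. The kernel was shown to be a Klein four-group in \cite{BSZ12}, and again in \cite{Ski19} and \cite{GS25}. Skipper \cite{Ski20} placed $G_3$ in a family $G_n$, $n\geq3$, and discovered that it is the exception. Our purpose is to give a simpler proof of her theorem.

\begin{theorem*}[\ref{thm:rigid}, \ref{thm:three}]
The group $G_n$ has trivial rigid kernel for $n\geq4$ and non-trivial rigid kernel for $n=3$. For $n\geq4$ its maximal branching subgroup is the group $K$ of Definition \ref{def:K}, and for $m\geq1$
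\[\Stab_{G_n}(m+1)=X^m*\Stab_{G_n}(1)\leq X^m*K=\rist_{G_n}(m).\]
\end{theorem*}

The proof in \cite{Ski20} begins by solving the word problem and computing $G_n/G_n'$. It establishes branching over $G_n'$ by commutator identities, given separately for $n=4$, $5$, $6$ and $n\geq7$, and then shows that $G_n$ contains the elements $(g,g^{-1},1,\dots,1)$. The first level stabilizer is finally found by Goursat's lemma for $n\geq5$, and by a Reidemeister--Schreier or machine computation for $n=4$. The case $n=3$ is quoted. Recently Cavalieri, Garciarena and Noce \cite{CGN26} treated a much larger family, and described the stabilizers uniformly in terms of $P/P'$, where $P$ is the group induced on the first level. Our answer takes the same form. Their method also rests on the abelianization and on the elements $(g,g^{-1},1,\dots,1)$.

For $n\geq4$ we need none of these preliminary steps. We look instead for rooted automorphisms in $G_n$, a strategy which goes back to P.~M.~Neumann's groups with $G\cong G\wr P$ \cite[Section 5]{Neu86}. For $n\geq5$ the whole computation is the identity
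\[a_5^{-1}a_3a_2^{-1}a_5\cdot a_4^{-1}a_2a_3^{-1}a_4=(3,4,5),\]
and there is a similar one for $n=4$. It gives $P'\leq G_n$. This forces $P$ to normalize $G_n$, whence $G_n\wr P=G_nP$, and the theorem follows. For $n=3$ we let the group act on $\mathbb Z$ so that $\rist_{G_3}(1)$ acts by translations while every level stabilizer contains a reflection. This proves that the kernel is non-trivial without computing it.

The other four main theorems of \cite{Ski20} now have short proofs, which we include. The first is sharper than the original, where for $n=4$ and for odd $n$ the group $M_n$ is only shown to have exponent between $n-1$ and $2(n-1)$.

\begin{theorem*}[\ref{thm:branch}]
For $n\geq4$ the branch and congruence kernels of $G_n$ are isomorphic to $\varprojlim_m M_n^m=\prod_{\mathbb N}M_n$, with $M_n=C_{n-1}$ for even $n$ and $M_n=C_{n-1}\times C_{(n-1)/2}$ for odd $n$.
\end{theorem*}

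\begin{theorem*}[\ref{thm:ji}]
The groups $G_n$ with $n\geq4$ are just infinite, and $G_3$ is not.
\end{theorem*}

\begin{theorem*}[\ref{thm:sub}]
For $n\geq4$ and each divisor $d>2$ of $n-1$, the elements of $G_n$ with exponent sum divisible by $d$ form a regular branch group of index $d$ whose rigid kernel is non-trivial.
\end{theorem*}

\begin{theorem*}[\ref{thm:haus}]
The closure of $G_n$ has Hausdorff dimension $1-\frac{\log48}{\log331776}$ for $n=4$, $1-\frac{\log2}{\log n!}$ for even $n\geq6$, and $1-\frac{\log2}{n\log n!}$ for odd $n\geq3$.
\end{theorem*}

Section \ref{sec:groups} introduces the groups. Section \ref{sec:ab} contains a lemma for constructing homomorphisms; it is not used for the rigid kernel when $n\geq4$. The first three theorems are proved in Section \ref{sec:csp}, and the last two in Sections \ref{sec:sub} and \ref{sec:haus}.

\subsection*{Notation}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The cyclic group of order $r$ is $C_r$.

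\section{The groups}\label{sec:groups}

Let $X=\{1,\dots,n\}$ with $n\geq3$, and let $\mathcal T$ be the tree of finite words over $X$. The \emph{state} $g_v$ of $g\in\Aut(\mathcal T)$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g_v}$. We identify $\sigma\in S_n$ with the \emph{rooted} automorphism which applies $\sigma$ to the first letter only. Every automorphism can then be written as $g=(g_1,\dots,g_n)\sigma$, where $\sigma$ is its \emph{root permutation}. We write $v*h$ for the automorphism acting as $h$ below $v$ and trivially elsewhere, and $X^m*L=\prod_{v\in X^m}v*L$ for a group $L$. Conjugation is given by
\begin{equation}\label{eq:conj}
(v*h)^g=v^g*h^{g_v}.
\end{equation}

Let $H\leq\Aut(\mathcal T)$. The \emph{level stabilizer} $\Stab_H(m)$ is the kernel of the action on $X^m$. The \emph{rigid stabilizer} $\rist_H(v)$ consists of the elements of $H$ of the form $v*h$, and $\rist_H(m)=\prod_{v\in X^m}\rist_H(v)$. A level transitive group $H$ is \emph{branch} if every $\rist_H(m)$ has finite index. It is \emph{regular branch}, with \emph{branching subgroup} $L\leq H$, if $X*L\leq L$ and $X^m*L$ has finite index in $H$ for all $m\geq0$.

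\begin{definition}
Let $\sigma_i$ be the cycle $(1,\dots,i-1,i+1,\dots,n)$, and let $a_i$ apply $\sigma_i$ to the first letter of a word that differs from $i$. Thus
\[a_i=(i*a_i)\sigma_i=\sigma_i(i*a_i).\]
Put $G=G_n=\langle a_1,\dots,a_n\rangle$ and $P=\langle\sigma_1,\dots,\sigma_n\rangle$.
\end{definition}

Each $a_i$ has order $n-1$ and commutes with $\sigma_i$. All states of elements of $G$ lie in $G$, so $G$ is a subgroup of
\[W=G\wr P=(X*G)P.\]
Also $\Stab_G(m)\leq X^m*G$. Hence if $L$ has finite index in $G$ and $X^m*L\leq G$, then $X^m*L$ has finite index in $G$.

\begin{observation}\label{obs:sym}
Suppose that $\pi\in S_n$ satisfies $\sigma_i^\pi=\sigma_{i^\pi}^{\pm1}$ for all $i$. The automorphism which applies $\pi$ to every letter conjugates $a_i$ to $a_{i^\pi}^{\pm1}$, and each rooted $\sigma$ to $\sigma^\pi$. In particular, $\sigma\in G$ implies $\sigma^\pi\in G$.
\end{observation}

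As in \cite{Ski20}, we may take $\pi=(1,2,\dots,n)$; we call this \emph{shifting indices}. For $n=4$ we may take any $\pi\in S_4$, since the only $3$-cycles fixing $j$ are $\sigma_j^{\pm1}$.

\begin{lemma}\label{lem:P}
We have $P=S_n$ for odd $n$ and $P=A_n$ for even $n$. The group $P'$ is transitive, and $P=\langle\sigma_i\rangle P'$ for each $i$.
\end{lemma}

\begin{proof}
The cycle $\sigma_2\sigma_3^{-1}=(1,3,2)$ and its shifts generate $A_n$, so $P$ is determined by the parity of the $\sigma_i$. For $n\neq4$ we have $P'=A_n$ and the rest is clear. For $n=4$, $P'$ is the Klein four-group, which has index $3$ and contains no $3$-cycle.
\end{proof}

For $g=(g_1,\dots,g_n)\sigma\in W$ put
\[\chi(g)=\sigma P',\qquad \chi_1(g)=\chi(g_1)\cdots\chi(g_n).\]
Both are homomorphisms from $W$ to the abelian group $P/P'$. They agree on each $a_i$, and therefore on $G$.

\begin{definition}\label{def:K}
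Let $K=\{g\in G\mid\chi(g)=1\}$ and $q=|G:K|=|P:P'|$.
\end{definition}

Clearly $K$ contains $\Stab_G(1)$ and $G'$.

\begin{remark}\label{rem:K}
This is the subgroup appearing in \cite{Ski20}. For even $n\geq6$ we have $q=1$ and $K=G$. For odd $n$ we have $q=2$, and $K$ is given by the words with even exponent sum. For $n=4$ we have $q=3$, and $K$ is the normal closure of $a_1a_2$, $a_2a_3$, $a_3a_4$ and $a_4a_1$. Indeed these lie in $K$ because $\sigma_1\sigma_2=(1,3)(2,4)$, and the quotient by them is generated by $a_1$.
\end{remark}

\section{Relations and abelianization}\label{sec:ab}

Let $F$ be the free product of cyclic groups $\langle s_1\rangle,\dots,\langle s_n\rangle$ of order $n-1$, mapped onto $G$ by $s_i\mapsto a_i$. The inclusion $G\leq W$ lifts to the homomorphism $\gamma\colon F\to F\wr P$ with $\gamma(s_i)=(1,\dots,s_i,\dots,1)\sigma_i$, where $s_i$ is in position $i$. The next lemma is the usual contraction argument; compare \cite[Section 2]{Ski20}.

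\begin{lemma}\label{lem:descend}
Let $f$ be a homomorphism defined on $F$. Suppose that $f(w)=1$ whenever $\gamma(w)=(w_1,\dots,w_n)$ with $f(w_1)=\dots=f(w_n)=1$. Then $f$ factors through $G$.
\end{lemma}

\begin{proof}
Let $w\in F$ be trivial in $G$. We show that $f(w)=1$ by induction on the number of syllables of $w$. If $w\neq1$, it has at least two, say $w=s_i^rs_j^{r'}\cdots$ with $i\neq j$. Now $\gamma(w)=(w_1,\dots,w_n)$ with every $w_x$ trivial in $G$. Each syllable of $w$ goes to exactly one coordinate, and the first two go to the different coordinates $i$ and $j^{\sigma_i^{-r}}$. So every $w_x$ has fewer syllables than $w$. Hence $f(w_x)=1$ for all $x$, and $f(w)=1$.
\end{proof}

\begin{proposition}\label{prop:ab}
The exponent sums of $a_1,\dots,a_n$ define an epimorphism $\alpha\colon G\to(\mathbb Z/(n-1)\mathbb Z)^n$ with kernel $G'$, and $\alpha(g)=\sum_{x\in X}\alpha(g_x)$. In particular, $\alpha(v*g)=\alpha(g)$ whenever $v*g\in G$.
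\end{proposition}

\begin{proof}
If $\gamma(w)=(w_1,\dots,w_n)\sigma$, then $w\equiv w_1\cdots w_n$ modulo $F'$. By Lemma \ref{lem:descend}, the map $F\to F/F'$ therefore factors through $G$.
\end{proof}

\section{The congruence subgroup problem}\label{sec:csp}

Completing a branch group $H$ with respect to all normal subgroups of finite index, the groups $\rist_H(m)$, and the groups $\Stab_H(m)$ gives epimorphisms
\[\widehat H\longrightarrow\widetilde H\longrightarrow\overline H.\]
The kernels of the first map, the second map and the composite are the \emph{branch}, \emph{rigid} and \emph{congruence kernels}. A continuous bijection of profinite groups is a homeomorphism. So the rigid kernel is trivial exactly when every $\rist_H(m)$ contains a level stabilizer.

Everything we prove for $n\geq4$ rests on the following two propositions.

\begin{proposition}\label{prop:rooted}
For $n\geq4$, the group $P'$ of rooted automorphisms lies in $G$.
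\end{proposition}

\begin{proof}
If $g$ fixes all words beginning with $i$, then it commutes with $i*a_i$, and so $g^{a_i}=g^{\sigma_i}$. For $i\geq4$ this applies to
\[b=a_2a_3^{-1}=(a_3^{-1},a_2,1,\dots,1)\,(1,3,2).\]
Put $t=(1,a_3^{-1},a_2,1,\dots,1)$. If $n\geq5$, then
\[b^{a_5}=t\,(2,4,3)\qquad\text{and}\qquad b^{a_4}=t\,(2,5,3).\]
Thus $G$ contains $(2,4,3)^{-1}(2,5,3)=(3,4,5)$, whose shifts generate $A_n=P'$.

If $n=4$, we also use $c=a_3^{-1}a_2=(1,1,a_3^{-1},a_2)\,(2,3,4)$, which fixes all words beginning with $1$. Here
\[b^{a_4}=t\,(2,1,3)\qquad\text{and}\qquad c^{a_1^{-1}}=t\,(2,3,4).\]
Thus $G$ contains $(2,1,3)^{-1}(2,3,4)=(1,3)(2,4)$. By Observation \ref{obs:sym} it contains all three double transpositions.
\end{proof}

\begin{proposition}\label{prop:equation}
For $n\geq4$ we have $G=\{g\in W\mid\chi(g)=\chi_1(g)\}$.
\end{proposition}

\begin{proof}
Since $P=\langle\sigma_i\rangle P'$, where $\sigma_i$ commutes with $a_i$ and $P'\leq G$, all $P$-conjugates of $a_i$ lie in $G$. So $P$ normalizes $G$, and $GP$ is a group. It contains $a_i\sigma_i^{-1}=i*a_i$ and its $P$-conjugates $x*a_i$, $x\in X$. Hence $GP=W$.

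We know that $\chi$ and $\chi_1$ agree on $G$. If they agree on $g\sigma$, with $g\in G$ and $\sigma\in P$, then $\chi(\sigma)=\chi_1(\sigma)=1$. Thus $\sigma\in P'\leq G$ and $g\sigma\in G$.
\end{proof}

\subsection{Rigid kernels}

\begin{theorem}\label{thm:rigid}
Let $n\geq4$. Then $G$ is regular branch with maximal branching subgroup $K$, and for $m\geq1$
\[\Stab_G(m+1)=X^m*\Stab_G(1)\leq X^m*K=\rist_G(m).\]
In particular, the rigid kernel is trivial.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:equation}, for $x\in X$ we have $x*g\in G$ if and only if $g\in K$. So every branching subgroup lies in $K$. Moreover $X*K\leq\Stab_G(1)\leq K$, and by iteration $X^m*K\leq K$. Conversely, if $vx*g\in G$, then its state $x*g$ lies in $G$, and so $g\in K$. This gives $\rist_G(m)=X^m*K$. Next,
\[\Stab_G(m+1)\leq X^m*\Stab_G(1)\leq X^m*K\leq G,\]
and the first inclusion is an equality because $X^m*\Stab_G(1)$ fixes level $m+1$. Finally, $G$ is level transitive because it contains $v*P'$ for every vertex $v$.
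\end{proof}

For even $n\geq6$ we obtain $G=G\wr A_n$ and $\Stab_G(m)=\rist_G(m)=X^m*G$.

We turn to $n=3$. The following fact is from \cite{GS06}. We include its proof, along the lines of \cite{Ski19}, to show that the rigid kernel is defined.

\begin{lemma}\label{lem:hanoi}
For $n=3$, $G$ is regular branch with branching subgroup $G'$.
\end{lemma}

\begin{proof}
The elements $a_2a_1a_2$, $a_1a_2a_1$ and $a_3$ fix the vertex $3$, with states $a_1$, $a_2$ and $a_3$ there. So $G$ is level transitive, by induction on the level. By \eqref{eq:conj}, the group $L=\{g\mid x*g\in G\}$ is normal in $G$ for $x=3$, and hence is the same for all $x\in X$. Squaring
\begin{equation}\label{eq:four}
a_1a_2a_1a_3=(a_1,a_1,a_2a_3)
\end{equation}
gives $[a_2,a_3]\in L$, and shifting indices gives $G'\leq L$. Thus $X*G'\leq G$, and $X*G'\leq G'$ by Proposition \ref{prop:ab}.
\end{proof}

That $G_3$ has an infinite metabelian quotient was shown in \cite{BSZ12}. We use a dihedral one. The point of the next lemma is its last assertion.

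\begin{lemma}\label{lem:line}
For $n=3$, the rules $z^{a_1}=-z$, $z^{a_2}=1-z$, $z^{a_3}=z$ define an action of $G$ on $\mathbb Z$. In this action $\rist_G(1)$ acts by translations.
\end{lemma}

\begin{proof}
The rules define an action of $F$ on $\mathbb Z$. Then $F\wr S_3$ acts on $\mathbb Z^3$: the element $(w_1,w_2,w_3)\sigma$ applies $w_x$ to coordinate $x$ and moves the result to position $x^\sigma$. Through $\gamma$, the generators $s_1$, $s_2$, $s_3$ send $(z_1,z_2,z_3)$ to
\[(-z_1,z_3,z_2),\qquad(z_3,1-z_2,z_1),\qquad(z_2,z_1,z_3).\]
They therefore send $z=z_1+z_2-z_3$ to $-z$, $1-z$ and $z$. That is, the map $(z_1,z_2,z_3)\mapsto z$ is $F$-equivariant. So if $\gamma(w)=(w_1,w_2,w_3)$, then
\[(z_1+z_2-z_3)^w=z_1^{w_1}+z_2^{w_2}-z_3^{w_3}.\]
If all three $w_x$ act trivially on $\mathbb Z$, so does $w$. By Lemma \ref{lem:descend} the action descends to $G$. If at least one $w_x$ acts trivially, varying $z_x$ shows that $w$ acts as a translation. This covers the rigid stabilizers of the three vertices of the first level.
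\end{proof}

\begin{theorem}\label{thm:three}
For $n=3$, $\rist_G(1)$ contains no level stabilizer. Hence the rigid kernel is non-trivial.
\end{theorem}

\begin{proof}
Let $\beta=a_1a_3=(a_1,a_3,1)\,(1,2,3)$. Then $\beta^3=(\beta,\beta^{-1},\beta)$, so $\beta^{3^m}\in\Stab_G(m)$ by induction. Every odd power of $\beta$ acts on $\mathbb Z$ as $z\mapsto-z$. By Lemma \ref{lem:line}, $\beta^{3^m}\notin\rist_G(1)$.
\end{proof}

\subsection{Branch kernels}

Let $n\geq4$. By Theorem \ref{thm:rigid} and Proposition \ref{prop:ab} we have $X*G'\leq G'$. So the groups $X^m*G'$ form a descending chain of normal subgroups of finite index in $G$.

\begin{lemma}\label{lem:normal}
For $n\geq4$, every non-trivial normal subgroup $N$ of $G$ contains $X^m*G'$ for some $m$.
\end{lemma}

\begin{proof}
We start with the double commutator argument of \cite{Gri00}. Let $g\in N$ move a vertex $v$. For $r,s\in\rist_G(v)$, the element $r^g$ commutes with $r$ and $s$, so $[r,s]=[[g,r],s]\in N$. Thus $v*K'\leq N$.

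For $h,k\in G$, the elements $(h,h^{-1},1,\dots,1)$ and $(k,1,k^{-1},1,\dots,1)$ lie in $K$ by Proposition \ref{prop:equation}. Their commutator is $([h,k],1,\dots,1)$. So $N$ contains $u*G'$, where $u$ is the first child of $v$. By \eqref{eq:conj} and level transitivity, it contains $X^{|u|}*G'$.
\end{proof}

The shape of the inverse limit below is that of the general description in \cite{BSZ12}, but we can obtain it directly.

\begin{theorem}\label{thm:branch}
For $n\geq4$ the branch and congruence kernels of $G$ coincide and are isomorphic to $\prod_{\mathbb N}M_n$, where $M_n=C_{n-1}$ for even $n$ and $M_n=C_{n-1}\times C_{(n-1)/2}$ for odd $n$.
\end{theorem}

\begin{proof}
The kernels coincide by Theorem \ref{thm:rigid}. That theorem and Lemma \ref{lem:normal} give $\widetilde G=\varprojlim G/(X^m*K)$ and $\widehat G=\varprojlim G/(X^m*G')$. The branch kernel is therefore
\[\varprojlim_m\,(X^m*K)/(X^m*G')=\varprojlim_m M^{X^m},\qquad M=K/G'.\]
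For $k\in K$ we have $x*k\equiv k$ modulo $G'$, by Proposition \ref{prop:ab}. So the map $M^{X^{m+1}}\to M^{X^m}$ adds the coordinates at the children of each vertex. It is a split epimorphism with kernel isomorphic to $M^{(n-1)n^m}$, and hence the limit is isomorphic to $\prod_{\mathbb N}M$.

By Proposition \ref{prop:ab} and Remark \ref{rem:K}, the group $M$ is $C_3^3$ for $n=4$, $C_{n-1}^n$ for even $n\geq6$, and $C_{n-1}^{n-1}\times C_{(n-1)/2}$ for odd $n$. Regrouping the cyclic factors gives $\prod_{\mathbb N}M\cong\prod_{\mathbb N}M_n$.
\end{proof}

\begin{remark}
In \cite{Ski20} the role of $M$ is played by $K/K'$. For $n=4$ that group has even order, since it maps onto $P'$. The theorem shows that its $2$-part does not survive in the limit.
\end{remark}

\subsection{Just infiniteness}

An infinite group is \emph{just infinite} if all its non-trivial normal subgroups have finite index.

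\begin{theorem}\label{thm:ji}
The groups $G_n$ with $n\geq4$ are just infinite, and $G_3$ is not.
\end{theorem}

\begin{proof}
A level transitive group is infinite, so the first claim follows from Lemma \ref{lem:normal}. The action in Lemma \ref{lem:line} has $a_3$ in its kernel, and its image is infinite because $a_1a_2$ acts as $z\mapsto z+1$.
\end{proof}

\section{Subgroups of finite index}\label{sec:sub}

Let $\epsilon\colon G\to\mathbb Z/(n-1)\mathbb Z$ be the sum of the coordinates of $\alpha$. The argument in this section is that of \cite{Ski20}, with a simpler choice of element.

\begin{theorem}\label{thm:sub}
Let $n\geq4$ and let $d>2$ divide $n-1$. Then $H=\{g\in G\mid\epsilon(g)\equiv0\bmod d\}$ has index $d$ in $G$, is regular branch, and has non-trivial rigid kernel.
\end{theorem}

\begin{proof}
The index is $d$ because $\epsilon$ is onto. Proposition \ref{prop:ab} gives $P'\leq G'$, so $v*P'\leq G'\leq H$ for all $v$. Thus $H$ is level transitive, with branching subgroup $G'$.

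The element $k=a_1a_2$ lies in $K$ by Remark \ref{rem:K}. Given $m\geq1$, choose $u,v\in X^m$ with different first letters. Then $u*k$ and $v*k$ lie in $G$, and $\epsilon$ takes the value $2$ on both. So $(u*k)(v*k)^{-1}$ lies in $\Stab_H(m)$. It does not lie in $\rist_H(1)$, because $u*k\notin H$.
\end{proof}

\section{Hausdorff dimension}\label{sec:haus}

Put $c_m=|G:\Stab_G(m)|$. By \cite{BS97}, the Hausdorff dimension of $\overline G$ in $\Aut(\mathcal T)$ is
\[\dim_{\mathrm H}(\overline G)=\liminf_{m\to\infty}\frac{\log c_m}{\log|\Aut(\mathcal T):\Stab_{\Aut(\mathcal T)}(m)|}.\]
The denominator equals $\frac{n^m-1}{n-1}\log n!$.

\begin{theorem}\label{thm:haus}
For every $n\geq3$,
\[\dim_{\mathrm H}(\overline G)=\frac{\log|P|-\frac1n\log q}{\log n!}=
\begin{cases}
1-\frac{\log48}{\log331776}&\text{if $n=4$,}\\[3pt]
1-\frac{\log2}{\log n!}&\text{if $n\geq6$ is even,}\\[3pt]
1-\frac{\log2}{n\log n!}&\text{if $n$ is odd.}
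\end{cases}\]
\end{theorem}

\begin{proof}
Let $S$ be the kernel of $\chi_1$ on $X*G$. It has index $q$ in $X*G$, and it contains $\Stab_G(1)$ and $X*K$. We claim that for $m\geq1$ the groups $S$ and $\Stab_G(1)$ have the same image in $(G/\Stab_G(m))^n$.

For $n\geq4$ the two groups are equal, by Proposition \ref{prop:equation}. Let $n=3$. The element $\beta=a_1a_3$ and its shifts generate $K$ modulo $G'$, and $\beta$ is congruent modulo $G'$ to $\beta^{3^m}\in\Stab_G(m)$. So $K=G'\Stab_G(m)$, and $X*K$ has the same image as $X*G'\leq\Stab_G(1)$. The claim follows, since $S$ is generated by $X*K$ together with the element \eqref{eq:four} and its shifts.

By the claim, $c_{m+1}=|P|\,c_m^n/q$. As $c_1=|P|$, this gives
\[\log c_m=\frac{n^m-1}{n-1}\log|P|-\frac{n^{m-1}-1}{n-1}\log q.\]
Taking the limit gives the first equality. The second follows from the values of $|P|$ and $q$ in Section \ref{sec:groups}.
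\end{proof}

\end{document}
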